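\documentclass[oneside,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Sph}{\mathcal{S}\mathrm{ph}}
\newcommand{\PS}{\mathcal{P}_{\Sigma}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_{2}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\calclayout

\begin{document}

\title[Optimal convergence for moduli of realizations]{Optimal convergence for moduli of spaces with prescribed homotopy groups}
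\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal rate at which the Blanc--Dwyer--Goerss tower of a truncated $\Pi$-algebra converges to its moduli of realizations. For simply connected $m$-truncated $\Pi$-algebras, we show that the number of obstructions needed to decide realizability is exactly $\lfloor (2m-5)/3 \rfloor$. The lower bound is attained by $\Pi$-algebras made of finite $2$-groups.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is about the speed of convergence of the obstruction theory for realizing a $\Pi$-algebra as the homotopy groups of a space. The theory is due to Blanc, Dwyer and Goerss \cite{BDG}, and we use the $\infty$-categorical form given by Pstr\k{a}gowski \cite{Pst}. Its main theorem writes the moduli space $\M(A)$ of realizations of a $\Pi$-algebra $A$ as the limit of a tower
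\[
\cdots \to \M_{2}(A) \to \M_{1}(A) \to \M_{0}(A) \simeq \B\Aut(A).
\]
The obstruction to lifting a point of $\M_{n-1}(A)$ to $\M_n(A)$ is an Andr\'e--Quillen cohomology class $\theta_{n} \in \HH^{n+2}(A; A_{S^{n}})$.

That theorem does not say how well a finite stage approximates the limit, nor how many of the obstructions have to be examined. We give optimal answers to the first question for truncated $\Pi$-algebras, and to the second for those which are also simply connected.

\subsection{Main results}

We write $A_i = A(S^i)$. We call $A$ \emph{$m$-truncated} if $A_{i} = 0$ for $i > m$, and \emph{$(k-1)$-connected} if $A_{i} = 0$ for $i < k$. A map of spaces is \emph{$c$-connected} if all its fibres are $(c-1)$-connected. Thus $0$-connected means surjective on components, and there is no condition when $c<0$.

\begin{theorem}[Rate of convergence]
\label{thm:rate}
Let $A$ be an $m$-truncated $\Pi$-algebra and let $n \geq 0$.
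\begin{enumerate}
\item If the group $A_{1}$ has cohomological dimension at most $e$, then $\M(A) \to \M_{n}(A)$ is $c$-connected for $c = 3n-2m+7-e$.
\item If $A$ is $(k-1)$-connected with $k \geq 2$, then $\M(A) \to \M_{n}(A)$ is $c$-connected for $c = 3n-2m+2k+3$.
\end{enumerate}
Both estimates are optimal. Suppose that $c \geq 0$, and that $n \leq m-3$ in case (1) or $n \leq m-k-1$ in case (2). Then there is a realizable $A$ satisfying the hypotheses for which the map is not $(c+1)$-connected.
\end{theorem}

The examples proving optimality are realizable, so they do not tell us which stage decides whether $\M(A)$ is empty. A smaller stage might well suffice, since a non-zero obstruction can often be removed by changing an earlier choice. Our principal result rules this out for simply connected $\Pi$-algebras.

\begin{theorem}[The number of obstructions]
\label{thm:number}
Let $m \geq 4$ and put
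\[
n(m) := \left\lfloor \frac{2m-5}{3} \right\rfloor .
\]
\begin{enumerate}
\item If $A$ is simply connected and $m$-truncated, then every point of $\M_{n(m)}(A)$ lifts to $\M(A)$. In particular, $A$ is realizable if and only if $\M_{n(m)}(A) \neq \emptyset$.
\item There is a simply connected $m$-truncated $\Pi$-algebra $A$, all of whose groups are finite $2$-groups, with
\[
\M_{n(m)-1}(A) \neq \emptyset \qquad \text{and} \qquad \M_{n(m)}(A) = \emptyset .
\]
\end{enumerate}
\end{theorem}

The function $n(m)$ takes every positive value. Hence each $\theta_{n}$ is, for some finite $\Pi$-algebra, the first obstruction which no sequence of choices can avoid.

The truncation hypothesis can be moved from $A$ into the conclusion. Let $A_{\leq m}$ be the quotient of $A$ by its elements of degree greater than $m$.

\begin{theorem}
\label{thm:untruncated}
Let $A$ be any $\Pi$-algebra.
\begin{enumerate}
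\item If $A$ is simply connected and $\M_{n}(A) \neq \emptyset$, then $A_{\leq m}$ is realizable whenever $2m \leq 3n+7$. For each $m$ outside this range the implication is false.
\item If every $A_{i}$ is finite, then $A$ is realizable if and only if $\M_{n}(A) \neq \emptyset$ for all $n$.
\end{enumerate}
\end{theorem}

We do not determine the analogue of $n(m)$ for $2$-connected $\Pi$-algebras, or in the presence of a fundamental group. In those cases Theorem \ref{thm:rate} gives only an upper bound on the number of obstructions.

\subsection{Overview of the approach}

The upper bounds come from a vanishing line in Andr\'e--Quillen cohomology. Products $\beta x_{1} \cdots \beta x_{r}$ of Bocksteins of classes of degree two lie exactly on this line. To prove Theorem \ref{thm:number}(2), we arrange for such a product, with at most one more factor of degree two, to be an obstruction.

The difficulty is that the obstruction has to appear for \emph{every} choice of Postnikov invariants, while only primary operations can be prescribed. We encode in $A$ a system of linear equations on the Postnikov invariants, involving $\beta$, $\Sq^{2}$ and multiplication by classes of degree two. The system has an approximate solution by classes which stay close to the vanishing line. What keeps them there is the congruence
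\[
\Sq^{2}(x_{1}x_{2}c) \equiv \beta x_{1} \cdot \beta x_{2} \cdot c \pmod{x_{1}}, \qquad \text{valid when } \beta c = 0 .
\]
The error of the approximate solution is invisible to the first stages of the tower, which gives a point of $\M_{n(m)-1}(A)$.

We make no attempt to compute the Postnikov invariants of a hypothetical realization. We show only that a non-zero invariant in one degree forces a non-zero invariant in the next, until the last equation gives a contradiction. For this we add so many new elements to $A_{2}$ at each step that the lower homotopy groups cannot interfere with all of them.

\subsection{Related work}

The tower of \cite{BDG, Pst} was extended to other algebraic theories by Balderrama \cite{Bal}. Balderrama and Pstr\k{a}gowski \cite{BP} construct it for all Malcev theories, as a tower of $\infty$-categories, and describe several consecutive layers at once by linear data. Those results concern the structure of the layers, and are complementary to the estimates given here.

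Frankland \cite{Fra} computes $\M(A)$ for certain two-stage $\Pi$-algebras. He uses the fact that the tower of an $m$-truncated $\Pi$-algebra is constant from stage $m-1$ on, and his connected cover isomorphism improves this to stage $m-2$ in the simply connected case. These are the bounds which Theorem \ref{thm:number} replaces. Non-realizable $\Pi$-algebras appear in the work of Blanc \cite{Bla95} and of Baues and Frankland \cite{BF}. The latter characterize realizability for $\Pi$-algebras concentrated in two degrees.

The vanishing line is Blanc's. In \cite{Bla90} he proves a line of this slope for the $E^{2}$-term of the Hurewicz spectral sequence of a simply connected space, and shows that it is best possible. We include a proof because we need the exact intercept, as well as a version with a fundamental group. Theorem \ref{thm:rate} is obtained by combining this line with the tower. The filtration of \S\ref{sub:filtration} is a cohomological form of the one in Blanc's spectral sequence, and \S\ref{sec:untruncated} uses the idea of Frankland's truncation isomorphism \cite{Fra}. The main new contribution is the construction of \S\ref{sec:late}.

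\subsection{Notation and terminology}

Let $\Sph$ be the $\infty$-category of finite wedges of positive-dimensional spheres, and $\PS(\Sph)$ that of product-preserving presheaves on it. A pointed space $X$ gives the presheaf $\nu X = \map_{*}(-,X)$. The projection to the homotopy category induces an adjunction
\[
p^{*} \colon \PS(\Sph) \rightleftarrows \PS(h\Sph) \colon p_{*}.
\]
For a presheaf $Y$, put $Y_{S^n} = Y(S^n \wedge -)$. In particular, the $A$-module $A_{S^{n}}$ has $A_{i+n}$ in degree $i$.

A \emph{potential $n$-stage} for $A$ is a presheaf $Y \in \PS(\Sph)$ of $n$-types with $\pi_{0}Y \cong A$, such that the comparison map $Y_{S^{1}} \to \Omega Y$ is an isomorphism on $\pi_{j}$ for $j \leq n-1$. The $\infty$-groupoid of these is $\M_{n}(A)$.

For an $A$-module $M$, let $\B_{A}(M,s) \in \PS(h\Sph)_{/A}$ be the $s$-fold fibrewise delooping of $A \ltimes M$, with its zero section. Then $\HH^{s}(A;M) = \pi_{0}\map_{/A}(A, \B_{A}(M,s))$. These groups are computed by derivations out of any levelwise free simplicial resolution of $A$. We write $M[j]$ for an abelian group placed in degree $j$.

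We use the following results from \cite[\S 3.5 and \S 4]{Pst}; see also \cite[\S 9]{BDG}.
\begin{enumerate}
\item[(P1)] The functor $\nu$ is fully faithful on pointed connected spaces, and $p^{*}\nu X \simeq \pi_{*}X$. The truncation $(\nu X)_{\leq n}$ is a potential $n$-stage for $\pi_{*}X$, and $\M(A) \simeq \varprojlim \M_{n}(A)$.
\item[(P2)] If $Y$ is a potential $(n-1)$-stage, the only homotopy groups of $p^{*}Y$ are $\pi_{0} = A$ and $\pi_{n+1} = A_{S^{n}}$, naturally in $Y$. The potential $n$-stages extending $Y$ are the pullbacks of the zero section along those maps $Y \to p_{*}\B_{A}(A_{S^{n}},n+1)$ whose adjoint is an equivalence.
\item[(P3)] The fibre of $\M_{n}(A) \to \M_{n-1}(A)$ over $Y$ is non-empty if and only if a class $\theta_{n} \in \HH^{n+2}(A;A_{S^{n}})$ vanishes. In that case its $i$-th homotopy group is $\HH^{n+1-i}(A;A_{S^{n}})$, for all $i \geq 0$.
\end{enumerate}
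Cohomology of spaces has coefficients in $\F$ unless indicated otherwise, and $\beta = \Sq^{1}$.

\section{The rate of convergence}

In this section we prove Theorem \ref{thm:rate}. We first establish the vanishing line, and then exhibit classes which lie on it.

\subsection{A vanishing line}

Call a simplicial $\Pi$-algebra $F$ \emph{cellular} if there is a set of cells $x$, each with a degree $|x|$ and a dimension $\dim x$, with the following property. Each $F_{s}$ is free on the set $I_{s}$ of pairs $(x,\sigma)$, where $\sigma \colon [s] \to [\dim x]$ is a monotone surjection, and the degeneracies act by precomposition on $\sigma$.

\begin{lemma}[cf.\ \cite{Bla90}]
\label{lem:resolution}
Let $A$ be $(k-1)$-connected with $k \geq 2$. Then $A$ has a cellular resolution in which every cell satisfies $|x| \geq k$ and $\dim x \leq 2(|x|-k)+1$.
\end{lemma}

\begin{proof}
Write $|x| = k+t_{x}$. Suppose we have built $F \to A$ from cells with $t_{x}<t$, and that it is a weak equivalence in degrees below $k+t$. Let $D$ be the simplicial abelian group $F(S^{k+t})$ and let $ND$ be its normalized complex.

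By Hilton's theorem \cite{Hil}, $D_{s}$ is the sum of its cross effects $D(J)$, indexed by the finite non-empty subsets $J \subseteq I_{s}$. Here $D(J)$ is a sum of groups $\pi_{k+t}(S^{|w|})$, one for each basic product $w$ which involves exactly the letters of $J$. Degeneracies are induced by inclusions of subwedges. Hence $N_{s}D$ is the sum of the $D(J)$ for which $J$ is not contained in the image of any degeneracy.

A pair $(x,\sigma)$ lies outside the image of exactly $\dim x$ of the $s$ degeneracies. So if such a $J$ has $r$ elements, then
\[
s \leq \sum_{J} \dim x \leq 2\sum_{J} t_{x} + r.
\]
If $r=1$, this gives $s \leq 2t-1$. If $r \geq 2$, then $D(J) \neq 0$ requires $k+t \geq 1+\sum_{J}(|x|-1)$, that is, $\sum_{J} t_{x} \leq t-(r-1)(k-1)$. Therefore
\begin{equation}
\label{eq:cross}
s \leq 2t + r - 2(r-1)(k-1) \leq 2t.
\end{equation}
Equality $s=2t$ forces $k=r=2$ and $k+t = 1+\sum_{J}(|x|-1)$, in which case $D(J) \cong \Z$. Thus $N_{s}D = 0$ for $s>2t$, and $N_{2t}D$ is free.

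It follows that the homology of the cone of $ND \to A_{k+t}$ vanishes above degree $2t+1$ and is free in that degree. The cone therefore receives a quasi-isomorphism from a complex $L$ of free abelian groups concentrated in degrees $0, \ldots, 2t+1$. This amounts to a differential on $ND \oplus L$, extending that of $ND$, together with a quasi-isomorphism $ND \oplus L \to A_{k+t}$.

In order of increasing $s$, attach a cell of degree $k+t$ and dimension $s$ for each basis element of $L_{s}$, with $d_{0}$ given by this differential and all other faces zero. Nothing changes below degree $k+t$, and in that degree the normalized complex becomes $ND \oplus L$. This completes the induction.
\end{proof}

If $L$ is the complex attached in degree $j$, the normalized complex of derivations into $M[j]$ is $\Hom(L,M)$. Thus
\begin{equation}
\label{eq:cochains}
\HH^{s}(A;M[j]) \cong \HH^{s}(\Hom(L,M)).
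\end{equation}

\begin{prop}
\label{prop:vanishing}
Let $M$ be an $A$-module concentrated in degrees at most $j$.
\begin{enumerate}
\item If $A$ is $(k-1)$-connected with $k \geq 2$, then $\HH^{s}(A;M) = 0$ for $s > 2(j-k)+1$.
\item If $A_{1}$ has cohomological dimension at most $e$, then $\HH^{s}(A;M)=0$ for $s > 2j-3+e$.
\end{enumerate}
\end{prop}

\begin{proof}
Filtering $M$ by degree, we may assume that it is concentrated in degree $j \geq 1$. Part (1) then follows from Lemma \ref{lem:resolution} and \eqref{eq:cochains}.

For (2), put $G = A_{1}$ and take a free resolution $F \to A$. We can write $F_{s} = \pi_{*}(\B\Gamma_{s} \vee S_{s})$, where $\Gamma \to G$ is a free simplicial resolution of the group and $S_{s}$ is a simply connected wedge of spheres. If $j=1$, derivations of $F_{s}$ are the same as derivations of $\Gamma_{s}$. We get the group of derivations of $G$ for $s=0$, and $\HH^{s+1}(G;M)$ for $s \geq 1$. These vanish for $s \geq e$.

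Let $j \geq 2$, and use a tilde for the part of a $\Pi$-algebra in degrees at least two. Passing to the universal cover gives $\widetilde{F}_{s} = \pi_{*}(\bigvee_{\Gamma_{s}} S_{s})$, so $\widetilde{F}$ is a levelwise free resolution of $\widetilde{A}$. The indecomposables $Q_{s}$ of $\widetilde{F}_{s}$ in degree $j$ form a free $\Z\Gamma_{s}$-module, and derivations $F_{s} \to M$ are $\Gamma_{s}$-equivariant maps $Q_{s} \to M$.

Since $\Z\Gamma \to \Z G$ is a weak equivalence and $Q$ is levelwise free, the map $Q \to Q' := \Z G \otimes_{\Z\Gamma} Q$ is a weak equivalence. So $Q'$ is a complex of free $\Z G$-modules for which $\Hom_{G}(Q',M)$ computes $\HH^{*}(A;M)$ and $\Hom_{\Z}(Q',M)$ computes $\HH^{*}(\widetilde{A};M)$. This gives a spectral sequence
\[
\HH^{a}(G;\HH^{b}(\widetilde{A};M)) \Rightarrow \HH^{a+b}(A;M),
\]
and the claim follows from (1) with $k=2$.
\end{proof}

\subsection{The filtration of a cohomology class}
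\label{sub:filtration}

We now measure how many stages of the tower are needed to see a cohomology class of a space.

\begin{defin}
Let $X$ be a pointed connected space and $d \geq 1$. A class $\theta \in \HH^{d}(X)$ has \emph{filtration at least $s$} if the composite
\[
\nu X \xrightarrow{\ \nu\theta\ } \nu K(\F,d) \to (\nu K(\F,d))_{\leq s-1}
\]
is null.
\end{defin}

\begin{lemma}
\label{lem:filtration}
Let $\theta \in \HH^{d}(X)$ be a product of $r \geq 1$ classes, each lying in $\HH^{2}(X)$ or in $\beta\HH^{2}(X)$, and of any number of classes in $\HH^{1}(X)$. Then $\theta$ has filtration at least $d-r-1$.
\end{lemma}

\begin{proof}
Let $C$ be the presheaf on $\Sph$ of reduced mod $2$ cochains, with values in the derived $\infty$-category of $\F$. Then $\nu K(\F,d) = \Omega^{\infty}\Sigma^{d}C$. Let $C^{\leq h} \to C$ be the levelwise truncation to cohomological degrees at most $h$. Say that a class of degree $d$ has \emph{height} at most $h$ if it lifts to $\Omega^{\infty}\Sigma^{d}C^{\leq h}$. This presheaf has $(d-h-1)$-connected values, so such a class has filtration at least $d-h$. We show that $\theta$ has height at most $r+1$.

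A class of degree $d$ has height at most $d$. The sequence $\Z/2 \to \Z/4 \to \Z/2$ induces short exact sequences on the cohomology of any wedge of spheres. The corresponding cofibre sequence of cochains therefore remains one after truncation, so $\beta$ does not increase height.

The cup product $C^{\leq h} \otimes C^{\leq h'} \to C$ factors through $C^{\leq h+h'}$. Its composite with the projection to the top cohomology presheaf is determined by its effect on $\HH^{h+h'}$. That effect is zero, because products vanish on a wedge of spheres. So the pairing lifts to $C^{\leq h+h'-1}$, and a product of classes of heights at most $h$ and $h'$ has height at most $h+h'-1$. The claim follows.
\end{proof}

\begin{prop}
\label{prop:nonvanishing}
Let $t \geq 0$.
\begin{enumerate}
\item If $K = (S^{1})^{e} \times K((\Z/2)^{t+1},2)$, then $\HH^{2t+1+e}(\pi_{*}K;\F[t+2]) \neq 0$.
\item If $K = K(\Z/2,k)$ with $k \geq 3$, then $\HH^{2t+1}(\pi_{*}K;\F[t+k]) \neq 0$.
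\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\theta$ be the product of the $e$ generators of degree one and of the Bocksteins of the $t+1$ generators of degree two. It is a non-zero class of degree $d = e+3t+3$, so $\nu\theta$ is not null by (P1). By Lemma \ref{lem:filtration}, it has filtration at least $2t+1+e$.

The presheaf $\nu K(\F,d)$ has a finite Postnikov tower of infinite loop objects, with $\pi_{s} = \F[d-s]$. Since $p^{*}\nu K \simeq \pi_{*}K$, homotopy classes of maps from $\nu K$ to the $s$-th layer form the group $\HH^{s}(\pi_{*}K;\F[d-s])$. One of these groups with $s \geq 2t+1+e$ must therefore be non-zero. By Proposition \ref{prop:vanishing}(2), they vanish for $s > 2t+1+e$.

(2) We show by induction that the complex $L$ attached in degree $k+t$ in Lemma \ref{lem:resolution} can be chosen with $L_{2t+1} = \Z\{x_{t}\}$ and $d_{0}x_{t}$ divisible by two. The result then follows from \eqref{eq:cochains}. For $t=0$, take $\Z \xrightarrow{2} \Z$.

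Let $t \geq 1$. As $k \geq 3$, the terms in \eqref{eq:cross} have $s \leq 2t-2$. So $N_{s}D = 0$ for $s \geq 2t$, and $N_{2t-1}D \cong \Z/2$ is generated by $x_{t-1} \circ \eta$. This element is a cycle, since composition with $\eta$ is additive in these degrees and $d_{0}x_{t-1}$ is divisible by two. The cone has top homology $\Z/2$ in degree $2t$, and we resolve this group by $\Z \xrightarrow{2} \Z$. The differential of $x_{t}$ has no component in $N_{2t}D = 0$, so $d_0x_t$ is divisible by two.
\end{proof}

\subsection{Connectivity of the tower}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
The module $A_{S^{r}}$ is concentrated in degrees at most $m-r$. It vanishes for $r \geq m$, so $\M(A) \simeq \M_{r}(A)$ for all $r \geq m-1$.

In case (1), Proposition \ref{prop:vanishing} gives $\HH^{r+1-i}(A;A_{S^{r}}) = 0$ for $i \leq 3r-2m+3-e$. By (P3), where $i=-1$ accounts for the obstruction, the map $\M_{r}(A) \to \M_{r-1}(A)$ is $(3r-2m+4-e)$-connected. In case (2) the same argument gives $3r-2m+2k$. Composing these maps for $r>n$ proves the two estimates.

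We turn to optimality. Set $k=2$ in case (1) and $e=0$ in case (2), and put $t = m-n-k-1 \geq 0$. Let $K$ be the space of Proposition \ref{prop:nonvanishing}, and let $A = \pi_{*}X$ for $X = K \times K(\F,m)$. The $\Pi$-algebra $\pi_{*}K$ is a retract of $A$, and the trivial module $\F[t+k]$ is a summand of $A_{S^{n+1}}$. Hence $\HH^{2t+1+e}(A;A_{S^{n+1}}) \neq 0$.

Since $n+2-(2t+1+e) = c$, the fibre of $\M_{n+1}(A) \to \M_{n}(A)$ over $(\nu X)_{\leq n}$ has non-trivial $\pi_{c}$. The map $\M(A) \to \M_{n+1}(A)$ is $(c+3)$-connected, so the same holds for the fibre of $\M(A) \to \M_{n}(A)$.
\end{proof}

Theorem \ref{thm:number}(1) follows, since $3n(m)-2m+7 \geq 0$.

\section{\texorpdfstring{$\Pi$}{Pi}-algebras with late obstructions}
\label{sec:late}

In this section we prove Theorem \ref{thm:number}(2). Throughout, $V$ is a finite direct sum of cyclic groups of order $2$ or $4$, and $K = K(V,2)$. The mod $2$ coordinate functions on $V$ are classes in $\HH^{2}(K)$, which we call \emph{variables} of order $2$ or $4$. A variable $y$ of order $4$ satisfies $\beta y = 0$.

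\subsection{Systems of equations}

We begin by explaining how primary operations impose equations on Postnikov invariants.

\begin{defin}
A \emph{system} over $V$ consists of the following data for each $3 \leq i \leq m-1$:
\begin{enumerate}
\item a finite set $U_{i}$, indexing unknowns $u_{g}$ of cohomological degree $i+1$;
\item a finite set $R_{i}$, and for each $\rho \in R_{i}$ an expression
\[
D_{\rho}(u) = \sum_{g \in U_{i}} \bigl(\epsilon_{\rho g}\Sq^{2}u_{g} + \ell_{\rho g}u_{g}\bigr), \qquad \epsilon_{\rho g} \in \F,\quad \ell_{\rho g} \in \HH^{2}(K);
\]
\item a subset $R_{i}^{+} \subseteq R_{i}$ and an injection $R_{i}^{+} \to U_{i+1}$, written $\rho \mapsto \rho^{+}$.
\end{enumerate}
We set $R_{2} = R_{m} = U_{m} = \emptyset$. The \emph{equation} indexed by $\rho$ is $D_{\rho}(u) = \beta u_{\rho^{+}}$. Here and below, a symbol with subscript $\rho^{+}$ is zero if $\rho \notin R_{i}^{+}$.
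\end{defin}

\begin{defin}
\label{def:encodes}
A simply connected $m$-truncated $\Pi$-algebra $A$ \emph{encodes} the system if $A_{2} = V$ and there are exact sequences
\[
0 \to \F\{e_{\rho} : \rho \in R_{i-1}\} \to A_{i} \xrightarrow{(\phi_{g})} \F^{U_{i}} \to 0 \qquad (3 \leq i \leq m)
\]
such that, for all $\alpha \in A_{i}$ and $v \in V$,
\[
2\alpha = \sum_{\rho \in R_{i-1}} \phi_{\rho^{+}}(\alpha)e_{\rho}, \qquad
\alpha \circ \eta = \sum_{\rho \in R_{i},\, g} \epsilon_{\rho g}\phi_{g}(\alpha)e_{\rho}, \qquad
[v,\alpha] = \sum_{\rho \in R_{i},\, g} \ell_{\rho g}(v)\phi_{g}(\alpha)e_{\rho}.
\]
\end{defin}

Suppose that $\pi_{*}X$ encodes the system, and let $k_{i} \in \HH^{i+1}(X_{\leq i-1};\pi_{i}X)$ be the Postnikov invariant. For $g \in U_{i}$ we put $k_{g} = (\phi_{g})_{*}k_{i} \in \HH^{i+1}(X_{\leq i-1})$.

\begin{lemma}
\label{lem:equations}
Let $\rho \in R_{i}$. If $D_{\rho}(k) \neq 0$ in $\HH^{i+3}(X_{\leq i-1})$, then $\rho \in R_{i}^{+}$ and $k_{\rho^{+}} \neq 0$ in $\HH^{i+2}(X_{\leq i})$.
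\end{lemma}

\begin{proof}
Write $P = X_{\leq i-1}$ and $P' = X_{\leq i}$, and regard $P' \to P$ as a pair. The invariant $k_{i}$ is the image of the relative fundamental class $\hat{k} \in \HH^{i+1}(P,P';\pi_{i})$.

As $i \geq 3$, the integral homology of $K(\pi_{i},i)$ in degrees $i$, $i+1$, $i+2$ is $\pi_{i}$, $0$, $\pi_{i}/2$. Since $P$ is simply connected, the relative Serre spectral sequence shows that $\HH_{i+2}(P,P';\Z) = 0$. It also shows that $\HH_{i+3}(P,P';\Z)$ is built from quotients of $\pi_{i}/2$ and $\pi_{2} \otimes \pi_{i}$. This group is therefore generated by the top classes of the following two kinds of pairs, where $\alpha \in \pi_{i}$ and $v \in \pi_{2}$.
\begin{enumerate}
\item[(i)] The cone on $S^{i} \cup_{\eta} e^{i+2}$, relative to its base. The base maps to the fibre $K(\pi_{i},i)$ by an extension of $\alpha$.
\item[(ii)] The pair $(S^{2} \times D^{i+1}, S^{2} \times S^{i})$, mapping by $v$ and $\alpha$. Here we use that $P' \to P$ is trivial over $v \colon S^{2} \to P$.
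\end{enumerate}
The class $D_{\rho}(\hat{k}) \in \HH^{i+3}(P,P')$ takes the value $\sum_{g}\epsilon_{\rho g}\phi_{g}(\alpha)$ on (i), and $\sum_{g}\ell_{\rho g}(v)\phi_{g}(\alpha)$ on (ii). The invariant $k_{i+1}$ is the obstruction to lifting from $P'$ to $X_{\leq i+1}$. So its values on the boundaries of these classes are $\alpha \circ \eta$ and $[v,\alpha]$. Signs play no role, as these elements have order at most two.

The group $\pi_{i+1}$ is a $\Z/4$-module, and $\Z/4$ is injective among these. So there is a homomorphism $\psi \colon \pi_{i+1} \to \Z/4$ with $\psi(e_{\rho}) = 2$ and $\psi(e_{\rho'}) = 0$ for $\rho' \neq \rho$. The formula for $2\alpha$ shows that $\psi$ reduces to $\phi_{\rho^{+}}$ modulo two.

Suppose that $k_{\rho^{+}} = 0$, which includes the case $\rho \notin R_{i}^{+}$. Then $\psi_{*}k_{i+1}$ is the image of some $\lambda \in \HH^{i+2}(P')$ under $\Z/2 \hookrightarrow \Z/4$. The values of $\delta\lambda$ on (i) and (ii) are the coefficients of $e_{\rho}$ in $\alpha \circ \eta$ and $[v,\alpha]$. By Definition \ref{def:encodes}, they agree with the values of $D_{\rho}(\hat{k})$. The universal coefficient theorem now gives $D_{\rho}(\hat{k}) = \delta\lambda$, and this class maps to zero in $\HH^{i+3}(P)$.
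\end{proof}

\subsection{Approximate solutions}

In the other direction, a solution whose errors have high filtration produces a potential stage.

\begin{prop}
\label{prop:approximate}
Let $n \geq 1$. Suppose given a system, and classes $\kappa_{g} \in \HH^{i+1}(K)$ for $g \in U_{i}$, such that every error $D_{\rho}(\kappa) + \beta\kappa_{\rho^{+}}$ has filtration at least $n+2$. Then there is a $\Pi$-algebra $A$ which encodes the system and has $\M_{n-1}(A) \neq \emptyset$. Moreover, for $g \in U_{3}$ and $v,v' \in V$, the element $\phi_{g}[v,v']$ is the value of $\kappa_{g}$ on the map $S^{2} \times S^{2} \to K$ given by $(v,v')$.
\end{prop}

\begin{proof}
Put
\[
E = \prod_{i}\prod_{g \in U_{i}} K(\F,i+1), \qquad E' = \prod_{i}\prod_{\rho \in R_{i}} K(\F,i+3).
\]
The expressions $D_{\rho}(u)+\beta u_{\rho^{+}}$ define a map $D \colon K \times E \to E'$ which is trivial on $K \times \{0\}$. Let $B$ be its fibre. The projection $B \to K$ has a zero section, and is an isomorphism on $\pi_{j}$ for $j \leq 3$.

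\emph{Step 1: the split case.} The fibrewise loop space $L = K \times_{B} K$, formed using the zero section twice, is the fibre of the map $K \times \Omega E \to \Omega E'$ given by the same expressions. That map is zero on homotopy groups, so the groups $\pi_{i}L \cong \pi_{i+1}B$, for $i \geq 3$, sit in exact sequences as in Definition \ref{def:encodes}. The elements $2\alpha$, $\alpha \circ \eta$ and $[v,\alpha]$ are found by evaluating this map on $S^{i} \cup_{2} e^{i+1}$, $S^{i} \cup_{\eta} e^{i+2}$ and $S^{2} \times S^{i}$. On these complexes only $\beta$, $\Sq^{2}$ and the cup product contribute, respectively, and we get the three required formulas. Thus $\pi_{*}L$ encodes the system.

\emph{Step 2: a second section.} Let $\Phi$ be the fibre of $\nu(K \times E) \to (\nu E')_{\leq n+1}$. The map $\nu B \to \Phi$ has $n$-connected fibres, so it is an equivalence on $n$-truncations. By hypothesis, $\nu(\mathrm{id},\kappa) \colon \nu K \to \nu(K \times E)$ lifts to $\Phi$. We obtain a map $\sigma \colon (\nu K)_{\leq n} \to (\nu B)_{\leq n}$ lifting the truncation of $\nu(\mathrm{id},\kappa)$. Define
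\[
Z = (\nu K)_{\leq n} \times_{(\nu B)_{\leq n}} (\nu K)_{\leq n}, \qquad A = \pi_{0}Z,
\]
where the pullback uses $\sigma$ on the left and the zero section on the right.

For each of the three presheaves in this pullback, the map $Y_{S^{1}} \to \Omega Y$ is an isomorphism on $\pi_{j}$ for $j \leq n-1$. By the five lemma applied to the Mayer--Vietoris sequences, $Z_{S^{1}} \to \Omega Z$ is an isomorphism on $\pi_{j}$ for $j \leq n-2$. So $Z_{\leq n-1}$ is a potential $(n-1)$-stage for $A$.

\emph{Step 3: the operations in $A$.} As $n \geq 1$, the Mayer--Vietoris sequence gives $A_{1} = 0$ and $A_{2} = V$, and its boundary map is an isomorphism $\pi_{i+1}B \cong A_{i}$ for $i \geq 3$. So $A$ and $\pi_{*}L$ have the same groups.

Fix $v \colon S^{2} \to K$. Since $\nu S^{2}$ is representable, homotopy classes of maps $\nu S^{2} \to (\nu B)_{\leq n}$ are elements of $\pi_{2}B = V$. Hence $\sigma$ and the zero section become homotopic on $\nu S^{2}$. The $\pi_0$ of a pullback depends only on $1$-truncations, so for $L_{v} = S^{2} \times_{B} K$ we obtain maps of $\Pi$-algebras
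\[
A \longleftarrow \pi_{*}L_{v} \longrightarrow \pi_{*}L.
\]
Both send the generator $\iota \in \pi_{2}L_{v}$ to $v$, and both commute with the boundary maps $\partial$ from $\pi_{i+1}B$. For $b \in \pi_{i+1}B$ with $i \geq 3$, the elements $\partial b \circ \eta$ and $[\iota,\partial b]$ of $\pi_{i+1}L_{v}$ map to zero in $\pi_{i+1}S^{2}$, so they lie in the image of $\partial$. These operations are therefore the same in $A$ and in $\pi_{*}L$, and $A$ encodes the system.

Finally, let $g \in U_{3}$. The projection $B \to K \times K(\F,4)$ onto the factor $g$ carries $\sigma$ to the truncation of $\nu(\mathrm{id},\kappa_{g})$. It induces a map from $A$ to the homotopy $\Pi$-algebra of the fibre of $\kappa_{g}$, which is the identity in degree two and $\phi_{g}$ in degree three. This proves the last assertion.
\end{proof}

\subsection{Generic variables}

The next lemma says that when there are many variables, some of them behave like independent generators on a given class, whatever the Postnikov invariants are.

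\begin{lemma}
\label{lem:generic}
Let $i \geq 3$, and fix finite abelian groups $V'$ and $\pi_{3}, \ldots, \pi_{i-1}$. There is an integer $b$ with the following property. Let $P$ be a simply connected $(i-1)$-type with these higher homotopy groups and with
\[
\pi_{2}P = V' \oplus W_{1} \oplus W_{2} \oplus W_{3} \oplus W_{4}, \qquad W_{1} = W_{2} = (\Z/4)^{b}, \quad W_{3} = W_{4} = (\Z/2)^{b}.
\]
Suppose that $k \in \HH^{i+1}(P)$ restricts non-trivially to $P^{0} = P \times_{K(\pi_{2}P,2)} K(V',2)$. Then there are variables $y, z, x_{1}, x_{2}$, belonging to $W_{1}, \ldots, W_{4}$ respectively, such that in $\HH^{*}(P)$
\[
yzk \neq 0 \qquad \text{and} \qquad y \cdot \beta x_{1} \cdot \beta x_{2} \cdot k \notin (x_{1},x_{2}).
\]
\end{lemma}

\begin{proof}
The homotopy groups of $P^{0}$ are finite and do not depend on $b$. There are finitely many homotopy types with these groups, and each has a CW model with finite skeleta. So there is a finite connected complex $T \to P^{0}$ on which $k$ is non-zero, and whose number of cells is bounded independently of $b$ and $P$.

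Let $C_{q} = S^{2} \cup_{q} e^{3}$, the suspension of $C_{q}' = S^{1} \cup_{q} e^{2}$. Suppose that $f \colon T' \to P$ is a map from a finite complex and that $W = (\Z/q)^{b}$ is one of the four summands. Write $\bar{f}$ for the composite to $K(\pi_{2}P,2)$. Each $w \in W$ defines a map $C_{q} \to K(\pi_{2}P,2)$. Call $w$ \emph{good} if $f$ extends to a map $T' \times C_{q} \to P$ which lifts $\bar{f}+w$.

Consider the fibre sequence
\[
\Phi \to \map(T',P) \to \map(T',K(\pi_{2}P,2)),
\]
based at $f$. The group of pointed homotopy classes from $C_{q}$ to the base acts on the set $[C_{q}',\Phi]_{*}$. The stabilizer of the trivial class consists of the classes which lift to $\map(T',P)$. The good elements therefore form a subgroup of $W$ of index at most
\[
|[C_{q}',\Phi]_{*}| \leq |\pi_{1}\Phi| \cdot |\pi_{2}\Phi| \leq \prod_{j=3}^{i-1} |\HH^{j-1}(T';\pi_{j})| \cdot |\HH^{j-2}(T';\pi_{j})|.
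\]
This is bounded in terms of the groups $\pi_{j}$ and the number of cells of $T'$. If $2^{b}$ exceeds the bound, there is a good element outside $2W$.

For $b$ large enough we can apply this four times, starting from $T$. We get a map
\[
T \times C_{4} \times C_{4} \times C_{2} \times C_{2} \to P
\]
under which suitable variables $y,z,x_{1},x_{2}$ of the four summands pull back to the generators of $\HH^{2}$ of the four Moore spaces. By the K\"unneth formula, $yzk$ has a non-zero pullback. In $\HH^{*}(C_{2})$ the class $\beta x$ is non-zero modulo the ideal generated by $x \in \HH^{2}(C_{2})$. So $y \cdot \beta x_{1} \cdot \beta x_{2} \cdot k$ has a non-zero pullback modulo $(x_{1},x_{2})$.
\end{proof}

\subsection{The construction}

If $m \equiv 2 \pmod{3}$, then $n(m) = n(m-1)$, and an example for $m-1$ serves for $m$. We therefore assume that $m \geq 4$ and $m \not\equiv 2 \pmod{3}$.

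A \emph{monomial of type $(j,l)$} is a product of $j$ Bocksteins of variables of order $2$ and of $l$ variables of order $4$. It has degree $3j+2l$ and is killed by $\beta$. By Lemma \ref{lem:filtration}, it has filtration at least $2j+l-1$.

\begin{construction}
\label{con:system}
We build a group $V = V_{2} \oplus V_{3} \oplus \cdots \oplus V_{m-1}$, a system over $V$, and classes $\kappa_{g}$, in steps $i = 3, \ldots, m-1$. Write $V_{<i} = V_{2} \oplus \cdots \oplus V_{i-1}$.

At the start of step $i$, the group $V_{<i}$ and the sets $U_{h}, R_{h}$ for $h<i$ are complete. The set $U_{i}$ so far consists of certain \emph{leading} elements. For each leading $g$,
\[
\kappa_{g} = xc,
\]
where $x$ is a variable of order $2$ and $c$ is a monomial of type $(j,l)$, both depending on $g$. The type is the unique one with $3j+2l = i-1$ and $l \in \{0,1,2\}$. To begin, let $V_{2} = \Z/2 \oplus \Z/4$ have variables $x_{0}, y_{0}$, and let there be one leading element $g_{0} \in U_{3}$, with $\kappa_{g_{0}} = x_{0}y_{0}$.

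The groups $A_{3}, \ldots, A_{i-1}$ of any $\Pi$-algebra encoding the system are already determined at the start of step $i$. Apply Lemma \ref{lem:generic} to them and to $V' = V_{<i}$, and put $V_{i} = W_{1} \oplus W_{2} \oplus W_{3} \oplus W_{4}$.

For \emph{each} leading $g \in U_{i}$ and \emph{each} choice of variables $y,z,x_{1},x_{2}$ from the four summands, we add a separate copy of the unknowns and equations below. Each equation is listed with the value $\kappa$ of the unknown it introduces. The unknown $u_{+}$ is a leading element of $U_{i+1}$, and the equation containing it lies in $R_{i}^{+}$. The other new unknowns belong to $U_{i}$.

In every case we add
\begin{equation}
\label{eq:a}
xu_{1} + yu_{g} = 0, \qquad \kappa_{1} = yc.
\end{equation}

If $l=0$, then $j \geq 1$. Write $c = \beta x' \cdot c'$ and add
\begin{equation}
\label{eq:b}
zu_{1} = \beta u_{+}, \qquad \kappa_{+} = x' \cdot yzc'.
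\end{equation}
The monomial $yzc'$ has type $(j-1,2)$.

If $l \geq 1$, write $c = y'c'$ with $y'$ a variable of order $4$, and add
\begin{align}
yu_{2} + x_{1}u_{1} &= 0, & \kappa_{2} &= x_{1}c, \label{eq:c} \\
y'u_{3} + x_{2}u_{2} &= 0, & \kappa_{3} &= x_{1}x_{2}c', \label{eq:d} \\
\Sq^{2}u_{3} + x_{1}u_{4} &= \beta u_{+}, & \kappa_{+} &= x_{1} \cdot \beta x_{2} \cdot c', \label{eq:e}
\end{align}
where $\kappa_{4} = x_{2}\bigl(\Sq^{2}c' + (x_{1}+x_{2})c'\bigr)$. The monomial $\beta x_{2} \cdot c'$ has type $(j+1,l-1)$.

In the last step $i = m-1$ we have $l \geq 1$, by the assumption on $m$. There we omit $u_{+}$, and the right-hand side of \eqref{eq:e} is zero.
\end{construction}

\begin{proof}[Proof of Theorem \ref{thm:number}(2)]
\emph{Existence of a potential stage.} Equations \eqref{eq:a}--\eqref{eq:d} hold for $\kappa$ by inspection. Since $\beta c' = 0$, the Cartan formula gives
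\[
\Sq^{2}\kappa_{3} + x_{1}\kappa_{4} = \beta x_{1} \cdot \beta x_{2} \cdot c'.
\]
So \eqref{eq:e} holds as well, except in the last step. There the error is a monomial of type $(j+2,l-1)$, and has filtration at least $2j+l+2$.

In the last step $3j+2l = m-2$ with $l \in \{1,2\}$, so
\[
n(m) = \left\lfloor \frac{6j+4l-1}{3} \right\rfloor = 2j+l.
\]
Proposition \ref{prop:approximate} gives a $\Pi$-algebra $A$ which encodes the system and has $\M_{n(m)-1}(A) \neq \emptyset$. It is simply connected and $m$-truncated, and its groups are finite $2$-groups. By Theorem \ref{thm:number}(1), it remains to show that $A$ is not realizable.

\emph{Non-realizability.} Suppose that $\pi_{*}X \cong A$. Let $X^{i}$ be the pullback of $X \to K(V,2)$ to $K(V_{<i},2)$. Its $\Pi$-algebra encodes the restriction of the system to $V_{<i}$, and its Postnikov invariants are restricted from those of $X$. We claim that for each $3 \leq i \leq m-1$:
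\begin{equation}
\label{eq:claim}
\text{there is a leading } g \in U_{i} \text{ with } k_{g} \neq 0 \text{ in } \HH^{i+1}\bigl((X^{i})_{\leq i-1}\bigr).
\end{equation}

For $i=3$, let $v,v'$ be the generators of $V_{2}$. The value of $k_{g_{0}}$ on the corresponding map $S^{2} \times S^{2} \to K(V_{2},2)$ is $\phi_{g_{0}}[v,v']$. By Proposition \ref{prop:approximate} this equals the value of $x_{0}y_{0}$, which is $1$.

Assume \eqref{eq:claim} for $i$. Apply Lemma \ref{lem:generic} to $P = (X^{i+1})_{\leq i-1}$ and $k_{g}$, obtaining variables $y,z,x_{1},x_{2}$. Consider the copy of the equations indexed by $g$ and these variables, and write $k_{(r)} \in \HH^{i+1}(P)$ for the invariant corresponding to the unknown $u_{r}$. Let $\rho$ be the equation \eqref{eq:b} or \eqref{eq:e} of this copy. We show that $D_{\rho}(k) \neq 0$ in $\HH^{*}(P)$.

Equations \eqref{eq:a}, \eqref{eq:c} and \eqref{eq:d} do not lie in $R_{i}^{+}$. By Lemma \ref{lem:equations} applied to $X^{i+1}$, they hold for the invariants. In particular $xk_{(1)} = yk_{g}$. If $l=0$, then
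\[
x \cdot D_{\rho}(k) = xzk_{(1)} = yzk_{g} \neq 0.
\]

If $l \geq 1$, then \eqref{eq:c} and \eqref{eq:d} give $yy'k_{(3)} = x_{1}x_{2}k_{(1)}$. Apply $\Sq^{2}$, using $\beta y = \beta y' = 0$, to get
\[
yy'\,\Sq^{2}k_{(3)} = \Sq^{2}(x_{1}x_{2}k_{(1)}) + (y+y')x_{1}x_{2}k_{(1)} \equiv \beta x_{1} \cdot \beta x_{2} \cdot k_{(1)} \pmod{(x_{1},x_{2})}.
\]
Since $D_{\rho}(k) = \Sq^{2}k_{(3)} + x_{1}k_{(4)}$, multiplying by $x$ gives
\[
xyy' \cdot D_{\rho}(k) \equiv y \cdot \beta x_{1} \cdot \beta x_{2} \cdot k_{g} \not\equiv 0 \pmod{(x_{1},x_{2})}.
\]

In both cases $D_{\rho}(k) \neq 0$. By Lemma \ref{lem:equations}, $\rho \in R_{i}^{+}$ and $k_{\rho^{+}}$ is non-zero on $(X^{i+1})_{\leq i}$. For $i<m-1$ this is \eqref{eq:claim} for $i+1$. For $i=m-1$ it is a contradiction, because $R_{m-1}^{+}$ is empty.
\end{proof}

\begin{rem}
The unknowns $u_{4}$ and the elements $e_{\rho}$ contribute homotopy groups whose Postnikov invariants we never identify. Those invariants could kill the particular monomials used in the approximate solution. This is why the proof tracks only the non-vanishing statement \eqref{eq:claim}, and why $V_{i}$ is chosen after $A_{3}, \ldots, A_{i-1}$. We have not tried to keep the groups small.
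\end{rem}

\section{\texorpdfstring{$\Pi$}{Pi}-algebras which are not truncated}
\label{sec:untruncated}

In this section we deduce Theorem \ref{thm:untruncated}. The additional input is that a potential stage can be truncated along with its $\Pi$-algebra.

\begin{prop}
\label{prop:truncation}
Let $A$ be a $\Pi$-algebra and let $A' = A_{\leq m}$. For every potential $n$-stage $Y$ for $A$, there is a potential $n$-stage $Y'$ for $A'$ and a map $Y \to Y'$ inducing the quotient map $A \to A'$.
\end{prop}

\begin{proof}
The case $n=0$ is clear. Let $n \geq 1$ and $Z = Y_{\leq n-1}$, and suppose we have constructed $f \colon Z \to Z'$. By (P2), $Y$ is classified by an equivalence $p^{*}Z \to \B_{A}(A_{S^{n}},n+1)$, which we may take to be over $A$. Composing with the map induced by $A \to A'$, we get a map over $A'$
\[
\chi \colon p^{*}Z \to B' := \B_{A'}(A'_{S^{n}},n+1).
\]
Put $j = m-n$. By (P2), both $\chi$ and $p^{*}f$ are equivalences when evaluated on $S^{i}$ with $i \leq j$.

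Sending a wedge $S$ to the subwedge $S^{\leq j}$ of its spheres of dimension at most $j$ is a coreflection of $h\Sph$. So the formula $(TW)(S) = W(S^{\leq j})$ defines a localization $T$ of $\PS(h\Sph)$, and $T(p^{*}f)$ is an equivalence. The map $B' \to A'$ is an equivalence on $S^{i}$ for $i>j$, so $B' \simeq A' \times_{TA'} TB'$. Hence maps $W \to B'$ over $A'$ depend only on $TW$, and $\chi \simeq \chi' \circ p^{*}f$ for some $\chi' \colon p^{*}Z' \to B'$ over $A'$.

The map $\chi'$ is an equivalence on $S^{i}$ for $i \leq j$, by two-out-of-three. For $i>j$, both its source and its target take the discrete value $A'_{i}$ on $S^{i}$. So $\chi'$ is an equivalence, and by (P2) it classifies a potential $n$-stage $Y'$. Since the zero sections are compatible, we get the required map $Y \to Y'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:untruncated}]
(1) By Proposition \ref{prop:truncation}, $\M_{n}(A_{\leq m})$ is non-empty. If $2m \leq 3n+7$, then $\M(A_{\leq m}) \to \M_{n}(A_{\leq m})$ is surjective on components by Theorem \ref{thm:rate}. If $2m > 3n+7$, then $m \geq 4$ and $n < n(m)$, and Theorem \ref{thm:number}(2) gives a counterexample.

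(2) A realization gives a point of every $\M_{n}(A)$. Conversely, suppose that all $\M_{n}(A)$ are non-empty. By Proposition \ref{prop:truncation}, so is $\M_{m-1}(A_{\leq m}) \simeq \M(A_{\leq m})$, for every $m \geq 1$.

Let $\mathcal{R}_{m}$ be the set of equivalence classes of pointed connected spaces $X$ equipped with an isomorphism $\pi_{*}X \cong A_{\leq m}$. It is non-empty. It is also finite, because the Postnikov invariants of a space with finite homotopy groups lie in finite groups. Postnikov truncation makes the $\mathcal{R}_{m}$ into an inverse system of non-empty finite sets, which has a non-empty limit. An element of the limit gives a Postnikov tower $\cdots \to X_{2} \to X_{1}$ with compatible isomorphisms $\pi_{*}X_{m} \cong A_{\leq m}$. The limit of this tower realizes $A$.
\end{proof}

\end{document}
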